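\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{A sharp criterion for early warning of collapse in correlated and modular networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The susceptibility measured by randomly placed observers has been proposed as an early warning signal of phase transitions in arbitrary networks, but its growth before a collapse was derived for uncorrelated networks. We determine when this warning can be trusted in random networks with any number of modules, any degree distributions, and any mixing matrix. The answer is governed by the product $\lambda R$, where $\lambda$ is the second eigenvalue of the mixing matrix and $R$ is a nonlinear branching ratio that the observers can measure. If $\lambda R<1$, every collapse is preceded by a power-law growth of the susceptibility, with constants independent of the other details of the network. If $\lambda R>1$, a network locally identical to an uncorrelated one can collapse under an arbitrarily small attack while its susceptibility stays bounded. For the $3$-core of $4$-regular networks the warning is guaranteed exactly for $\lambda\le 9/11$. For the emergence of a giant connected component we give an optimal lower bound on the susceptibility of any undirected or directed network.
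\end{abstract}

\maketitle

\section{Introduction}

Many networks lose their function abruptly when nodes are removed, and one would like to see such a collapse coming. A system close to a critical point is sensitive to weak perturbations, which suggests monitoring a susceptibility. Goltsev and Dorogovtsev \cite{GD} recently proposed a practical way to do this. Nodes are retained with probability $p$, and a random fraction $h$ of them are declared observers. One counts the fraction $S(p,h)$ of nodes reachable from the observers and puts $\chi=\partial S/\partial h$. For the $k$-core one counts the fraction $S_k(p,h)$ of core nodes connected to an observer within the corona, which consists of the nodes with exactly $k$ neighbors in the core \cite{GDM}. The corresponding susceptibility of an uncorrelated network behaves as $\chi_k\sim(h+p-p_c)^{-1/2}$. The growth of $\chi$ was put forward as a warning for arbitrary networks, and correlations and communities were named as further applications.

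Self-consistency equations for correlated and modular networks are known \cite{Gleeson,Melnik}. They do not settle whether a warning is visible, because an instability can start in a module too small to affect any average. Studies of spatial networks show that a local nucleus can indeed preempt the mixed-order transition and remove its critical singularities \cite{Li,Vaknin,Xue24,Xue26,Shi}. Fronts that invade a metastable state beyond the Maxwell point are also known in ecology \cite{Bel}, and are understood rigorously for spatially coupled codes and hypergraphs \cite{Kudekar,Yedla,Walzer}. These works concern particular spatial structures. To our knowledge, no sharp criterion separating announced from unannounced collapse has been given for a general mixing pattern.

In this paper we derive such a criterion, $\lambda R<1$. Here $\lambda$ measures how poorly the modules are mixed, with $\lambda=0$ for the uncorrelated networks of Ref.~\cite{GD}, and $R$ is a local quantity. Under this condition we prove power-law lower bounds on the susceptibility that are uniform in the number, sizes, and degree distributions of the modules. We then show that the condition cannot be relaxed, whatever the degree distribution. This is our main result, stated in Sec.~\ref{sec:criterion}. It yields the earliest possible collapse point at given $\lambda$ and a signal that anticipates this point when $\chi$ does not. We begin with the emergence of a giant connected component, where no condition on the network is needed, and end by interpreting the criterion within the Landau theory.

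\section{Susceptibility of an arbitrary network below the percolation point}

In this section we consider ordinary site percolation on any finite network, undirected or directed. In the directed case a node counts in $S$ if a directed path leads from it to an observer or from an observer to it \cite{GD}. We use the relative entropy method of Dewan and Muirhead \cite{DM}. With this method Hutchcroft \cite{Hutchcroft}, refining results of Newman \cite{Newman}, bounded the order parameter by the susceptibility on transitive graphs. What we add here is an optimal form that needs neither symmetry nor bounded degrees.

Choose a node at random and condition on its being retained. Explore the nodes connected to it one by one, and stop when a retained observer is found or the search is exhausted. The search succeeds with probability $\sigma=S(p,h)/p$. The starting node is an observer with probability $h$, and every newly examined node is a retained observer with probability $ph$. The mean number of nodes examined after the first one is therefore $(\sigma-h)/(ph)$.

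Let $d(a\|a')=a\ln(a/a')+(1-a)\ln[(1-a)/(1-a')]$. By the chain rule, the relative entropy between the records of the search at $p$ and at $p'$ equals this mean number times $d(p\|p')$. Keeping only the outcome of the search cannot increase the relative entropy. With $\sigma'=S(p',h)/p'$ we get
\begin{equation}
d(\sigma\|\sigma')\le\frac{\sigma-h}{ph}\,d(p\|p').
\end{equation}
Let the number of nodes $N\to\infty$ and then $h\to0$. Below the percolation point $S(p,h)/h\to\chi(p,0)$, so
\begin{equation}
\chi(p,0)\ge p-\frac{p^2\ln[1-S(p',0)/p']}{d(p\|p')},
\label{entropy}
\end{equation}
where $S(p',0)$ is the limit at $h\to0$. Taking $p'=2p_c-p$ gives $\chi(p,0)\ge\text{const}\times S(p',0)/(p_c-p)^2$.

Random $q$-regular networks saturate Eq.~(\ref{entropy}). For $p<p_c=1/(q-1)$ choose $p'>p_c$ with $p'(1-p')^{q-2}=p(1-p)^{q-2}$. Then $\xi=(1-p')/(1-p)$ solves the percolation equation $\xi=1-p'+p'\xi^{q-1}$. Hence $1-S(p',0)/p'=\xi^q$ and $d(p\|p')=-[1-(q-1)p]\ln\xi$. The bound becomes $p+qp^2/[1-(q-1)p]$, which is the exact susceptibility.

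\section{Susceptibility of correlated and modular networks}

We now approach the transition from the ordered phase, which is the side relevant to a collapse.

\subsection{Equations for a cascade}

The network consists of $m$ modules. A node in module $\mu$ has $q$ stubs with probability $P_\mu(q)$, where $\langle q\rangle_\mu<\infty$. Each stub independently receives the label $\nu$ with probability $W^0_{\mu\nu}$, and we then say that it has class $(\mu,\nu)$. Stubs of class $(\mu,\nu)$ are paired uniformly at random with those of class $(\nu,\mu)$. We require $\pi^0_\mu W^0_{\mu\nu}=\pi^0_\nu W^0_{\nu\mu}$, where $\pi^0_\mu$ is the fraction of stubs in module $\mu$, and discard the $o(N)$ surplus stubs. The modules may be communities, spatial cells, or degree classes; the last choice gives degree--degree correlations. The limit $N\to\infty$ is always taken first.

The ordered state is the largest solution of the tree equations \cite{Gleeson,Melnik}
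\begin{equation}
x_\mu=F_\mu(y_\mu),\qquad y=W^0x.
\label{state}
\end{equation}
For the $k$-core, $k\ge3$,
\begin{equation}
F_\mu(y)=p\sum_q\frac{qP_\mu(q)}{\langle q\rangle_\mu}\Pr[\mathrm{Bin}(q-1,y)\ge k-1],
\label{Fk}
\end{equation}
where $\mathrm{Bin}$ denotes a binomial variable. An edge between modules $\mu$ and $\nu$ belongs to the core with probability $x_\mu x_\nu$. We justify these equations in Sec.~\ref{sec:valid}. Modules with $x_\mu=0$ are omitted from now on.

Let us damage this state by removing each node of module $\mu$ with probability $s_\mu$. Write the new solution as $x_\mu(1-u_\mu)$. Then $u$ is the limit of the increasing iteration
\begin{equation}
u^{(n+1)}_\mu=s_\mu+(1-s_\mu)\,g_\mu\bigl((Wu^{(n)})_\mu\bigr),\quad u^{(0)}=0,
\label{cascade}
\end{equation}
where
\begin{equation}
W_{\mu\nu}=\frac{W^0_{\mu\nu}x_\nu}{y_\mu},\qquad
g_\mu(t)=1-\frac{F_\mu(y_\mu(1-t))}{F_\mu(y_\mu)}.
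\label{Wg}
\end{equation}
The stochastic matrix $W$ is the mixing matrix of the ordered state. It is symmetric with respect to the scalar product $(f,f')=\sum_\mu\pi_\mu f_\mu f'_\mu$, where $\pi_\mu\propto\pi^0_\mu x_\mu y_\mu$ and $\sum_\mu\pi_\mu=1$. For the $k$-core, $\pi_\mu$ is the fraction of its edge ends lying in module $\mu$.

We write $\bar f=(1,f)$ and $\|f\|^2=(f,f)$. Inequalities and powers of vectors are understood componentwise. The size of the damage is $\varepsilon=\bar s$. The fraction of core edges lost lies between $\bar u$ and $2\bar u$. We say that the damage causes a \emph{collapse} if $\bar u\ge\sqrt\varepsilon$. At small $\varepsilon$ this includes every macroscopic loss.

We use only the following properties of $g_\mu$. It is continuous and increases strictly from $g_\mu(0)=0$ to $g_\mu(1)=1$, and
\begin{equation}
g_\mu(t)\le b_\mu t+Kt^2,\qquad b_\mu=g'_\mu(0),
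\label{quad}
\end{equation}
with a constant $K$. For the $k$-core, binomial thinning in Eq.~(\ref{Fk}) gives
\begin{equation}
g_\mu(t)=\sum_{j\ge k}Q_\mu(j)\Pr[\mathrm{Bin}(j-1,1-t)\le k-2].
\label{gk}
\end{equation}
Here $Q_\mu(j)$ is the probability that an edge end of the core in module $\mu$ belongs to a node with $j$ neighbors in the core. The event in Eq.~(\ref{gk}) requires a loss among any $k-1$ given neighbors and, if $j>k$, two losses among any $k$ of them. Thus, for all degree distributions, $g_\mu(t)\le(k-1)t$, and Eq.~(\ref{quad}) holds with $K=k(k-1)/2$ and $b_\mu=(k-1)\rho_\mu$, where $\rho_\mu=Q_\mu(k)$.

Let $D=\mathrm{diag}(b_\mu)$. The linear response to damage is $\bar u\simeq(\psi,s)$, where
\begin{equation}
\psi=\sum_{n\ge0}(WD)^n1=1+WD\psi.
\label{psi}
\end{equation}
We show in Sec.~\ref{sec:field} that the observers detect the mean response $\bar\psi$:
\begin{equation}
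\chi_k(p,0)\ge(\bar\psi-1)/(k-1).
\label{chipsi}
\end{equation}

\subsection{Criterion for the early warning}
\label{sec:criterion}

Let $\lambda$ be the largest modulus of an eigenvalue of $W$ on vectors with zero mean. We define the nonlinear branching ratio as
\begin{equation}
R=\max_\mu\sup_{0<t\le1}\frac{2}{t^2}\int_0^tg_\mu(t')\,dt'.
\label{R}
\end{equation}
The limit $t\to0$ shows that $b_\mu\le R$. Our main result consists of the following three statements. In the first two, $\lambda$ and $R$ may be replaced by upper bounds, and we take them so that $\lambda>0$ and $R>1$.

(i) \emph{Let $\lambda R<1$, and put}
\begin{equation}
\kappa=\frac{\ln(\lambda R)}{\ln\lambda}\in(0,1).
\end{equation}
\emph{If some damage of size $\varepsilon$ causes a collapse, then}
\begin{equation}
\bar\psi\ge c\,\varepsilon^{-\kappa/2}.
\label{attack}
\end{equation}
\emph{If the uniform damage $p\to(1-\varepsilon)p$ causes a collapse, then}
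\begin{equation}
\bar\psi\ge c\,\varepsilon^{-\kappa/(1+\kappa)},
\label{uniform}
\end{equation}
\emph{and, for the $k$-core at every $0<h\le1$,}
\begin{equation}
1+\frac{S_k(p,h)}{h}\ge c\,(h+\varepsilon)^{-\kappa/(1+\kappa)}.
\label{field}
\end{equation}
\emph{The constant $c>0$ depends only on $\lambda$, $R$, and $K$.}

(ii) \emph{If, in addition, all modules have the same function $F$, these bounds hold with $\kappa=1$. Equations (\ref{uniform}) and (\ref{field}) also hold with $\kappa=1$ whenever $g_\mu(t)\le Lt$ and $\lambda^2L^3<1$, with $c$ depending on $\lambda$, $L$, and $K$. This covers every $k$-core with $\lambda<(k-1)^{-3/2}$.}

(iii) \emph{Take any uncorrelated network in the ordered phase, and any $\lambda<1$ with $\lambda R>1$. There is $u_0>0$ with the following property. For every $\varepsilon>0$ there exist a network of modules with the same $F$, whose second eigenvalue is at most $\lambda$, and a damage of size at most $\varepsilon$ that gives $\bar u\ge u_0$. Before the damage, this network has the same susceptibility as the uncorrelated one.}

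The ratio $S_k/h$ is the susceptibility measured as a finite difference. If the core jumps at $p_c$, we may take $\varepsilon=2(p-p_c)/p$ for $p$ close to $p_c$. Equation (\ref{field}) then extends the law $(h+p-p_c)^{-1/2}$ of Ref.~\cite{GD}, as a lower bound, to correlated and modular networks. The exponent $\kappa$ vanishes exactly on the boundary $\lambda R=1$, beyond which statement (iii) excludes any such bound.

\subsection{Susceptibility at $\lambda R<1$}

Let us prove Eqs.~(\ref{attack}) and (\ref{uniform}). We may assume that $\psi$ is finite. The first step shows that a cascade cannot stay concentrated in a small part of the network. It is a potential argument of the kind used in Refs.~\cite{Morris,Yedla}, combined with the spectral gap.

Join successive iterates of Eq.~(\ref{cascade}) by straight segments. This gives a continuous nondecreasing path $u(\tau)$ starting at zero. Put $z=Wu$. Between $u^{(n)}$ and $u^{(n+1)}$ we have $u\le u^{(n+1)}$ and $z\ge Wu^{(n)}$. Hence, along the whole path,
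\begin{equation}
u_\mu\le s_\mu+g_\mu(z_\mu).
\label{sub}
\end{equation}
The total increase of $u_\mu$ while $z_\mu<t'$ is therefore at most $s_\mu+g_\mu(t')$. For $0\le t\le1$ we integrate the inequality $t-z_\mu\le\int_0^t\mathbf 1[z_\mu<t']\,dt'$ with respect to $du_\mu$, from the origin to any point $u$ of the path. This gives
\begin{equation}
tu_\mu-\int z_\mu\,du_\mu\le s_\mu t+\int_0^tg_\mu\,dt'\le s_\mu t+\frac{Rt^2}{2}.
\end{equation}
The choice $t=u_\mu/R$ yields $2R\int z_\mu\,du_\mu\ge u_\mu^2-2s_\mu u_\mu$. On the other hand, the symmetry of $W$ implies
\begin{equation}
2\sum_\mu\pi_\mu\int z_\mu\,du_\mu=(u,Wu)\le\bar u^2+\lambda\|u\|^2.
\end{equation}
Combining the two inequalities, we find at every point of the path
\begin{equation}
(1-\lambda R)\|u\|^2\le R\bar u^2+2(s,u).
\label{deloc}
\end{equation}

The second step shows that $\psi$ cannot be concentrated either. By Eq.~(\ref{psi}), $\|\psi-\bar\psi\|\le\lambda\|D\psi\|\le\lambda R\|\psi\|$, so $\|\psi\|\le\bar\psi/(1-\lambda R)$. Iterating $\psi\le1+RW\psi$ gives $\psi\le R^n/(R-1)+R^nW^n\psi$. For a nonzero vector $0\le f\le1$ we use $\bar\psi\ge1$ and $\|f\|\le\bar f^{1/2}$ to obtain
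\begin{equation}
(\psi,f)\le\bar\psi\left[\frac{R^{n+1}\bar f}{R-1}+\frac{(\lambda R)^n\bar f^{1/2}}{1-\lambda R}\right].
\end{equation}
Take the smallest $n\ge0$ with $\lambda^n\le\bar f^{1/2}$. Since $R=\lambda^{\kappa-1}$, we have $R^n\le R\bar f^{(\kappa-1)/2}$ and $(\lambda R)^n\le\bar f^{\kappa/2}$. Thus
\begin{equation}
(\psi,f)\le A\bar\psi\,\bar f^{(1+\kappa)/2},\quad A=\frac{R^2}{R-1}+\frac1{1-\lambda R}.
\label{spread}
\end{equation}

The third step compares the cascade with the linear response. Equations (\ref{quad}) and (\ref{sub}) give $u-DWu\le s+Kz^2$. By Eq.~(\ref{psi}), $(\psi,u-DWu)=\bar u$, and so
\begin{equation}
\bar u\le(\psi,s)+K(\psi,z^2).
\label{balance}
\end{equation}
If a collapse occurs, the path passes through every value $\bar u=\delta\le\sqrt\varepsilon$ (we include its end point). For a general damage take $\delta=\sqrt\varepsilon$, so that $(s,u)\le\varepsilon=\delta^2$. For the uniform damage take $\delta=\varepsilon^{1/(1+\kappa)}$, so that $(s,u)=\varepsilon\delta\le\delta^2$. In both cases Eq.~(\ref{deloc}) gives
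\begin{equation}
\|z\|^2\le\|u\|^2\le B\delta^2,\qquad B=\frac{R+2}{1-\lambda R}.
\end{equation}
In both cases we also have $(\psi,s)\le A\bar\psi\delta^{1+\kappa}$. This follows from Eq.~(\ref{spread}) in the first case, and from $(\psi,s)=\bar\psi\varepsilon$ in the second. Applying Eq.~(\ref{spread}) to $f=z^2$ in Eq.~(\ref{balance}), we arrive at
\begin{equation}
\bar\psi\ge\frac{\delta^{-\kappa}}{A(1+KB)}.
\end{equation}
This proves Eqs.~(\ref{attack}) and (\ref{uniform}).

We turn to statement (ii). If all modules have the same $F$, then $x$ and $\psi$ are constant vectors. Equation (\ref{spread}) holds with $A=\kappa=1$, and the rest of the proof is unchanged.

Suppose instead that $g_\mu(t)\le Lt$ and $\lambda^2L^3<1$. Let $\Pi f=\bar f\,1$. The operator $W^n-\Pi$ has norm at most $\lambda^n$ in $\ell^2(\pi)$ and at most $2$ in $\ell^\infty$. By the Riesz--Thorin theorem its norm in $\ell^3(\pi)$ is at most $2^{1/3}\lambda^{2n/3}$. We fix $n$ so that this number is below $L^{-n}/2$. A vector satisfying $0\le v\le\eta+LWv$, with a constant $\eta$, obeys
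\begin{equation}
v\le\eta\sum_{i<n}L^i+L^n\bar v+L^n(W^n-\Pi)v.
\end{equation}
Therefore $\|v\|_3\le C(\eta+\bar v)$. Here and below, $C$ denotes constants depending on the same parameters as $c$. The estimate applies to $\psi$ with $\eta=1$, so H\"older's inequality gives
\begin{equation}
(\psi,(Wv)^2)\le C\bar\psi\,(\eta+\bar v)^2.
\label{cubic}
\end{equation}
For the uniform damage take $v=u$, $\eta=\varepsilon$, and $\bar u=\sqrt\varepsilon$. Equation (\ref{balance}) becomes $\sqrt\varepsilon\le C\bar\psi\varepsilon$, which is Eq.~(\ref{uniform}) with $\kappa=1$.

\subsection{Susceptibility of the $k$-core in a finite field}
\label{sec:field}

Let $\phi_\mu$ be the probability that a core edge arriving in module $\mu$ leads to an observer within the corona. With $z=W\phi$,
\begin{eqnarray}
\phi_\mu&=&\rho_\mu\bigl[1-(1-h)(1-z_\mu)^{k-1}\bigr],
\label{phi}\\
S_k&=&\frac{\langle j\rangle}{k}\sum_\mu\pi_\mu\rho_\mu\bigl[1-(1-h)(1-z_\mu)^k\bigr],
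\label{Sk}
\end{eqnarray}
where $\langle j\rangle\ge k$ is the mean degree of the core. In particular, $S_k\ge\bar\phi$. At $h\to0$ we have $\phi/h\to\sum_n(DW)^n\rho$. The mean of this vector is $(\psi,\rho)=(\bar\psi-1)/(k-1)$, which proves Eq.~(\ref{chipsi}).

At finite $h$, expand Eq.~(\ref{phi}) to second order and use $2hz\le h^2+z^2$. This gives
\begin{equation}
h\rho+DW\phi-Kh^2-2Kz^2\le\phi\le h+DW\phi.
\label{twosided}
\end{equation}
Put $\delta=h+\bar\phi$. The right inequality implies $\|\phi\|\le R\delta/(1-\lambda R)$. By Eq.~(\ref{spread}), $(\psi,z^2)\le C\bar\psi\delta^{1+\kappa}$. In the cases of statement (ii) this holds with $\kappa=1$, either because $\psi$ is constant or by Eq.~(\ref{cubic}). The scalar product of the left inequality with $\psi$ now gives $h\bar\psi\le C(\delta+\bar\psi\delta^{1+\kappa})$. One of the two terms on the right is at least half of their sum, so
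\begin{equation}
1+\frac{S_k}{h}\ge\frac\delta h\ge c\min\bigl\{\bar\psi,\,h^{-\kappa/(1+\kappa)}\bigr\}.
\label{min}
\end{equation}
If $\bar\psi=\infty$, we first reduce all $\rho_\mu$ by a common factor, making $\bar\psi$ finite and arbitrarily large. This only decreases $\phi$, so Eq.~(\ref{min}) remains valid. Equations (\ref{min}) and (\ref{uniform}) give Eq.~(\ref{field}), completing the proof of (i) and (ii).

\subsection{Collapse at $\lambda R>1$}
\label{sec:ring}

Let us prove statement (iii). Place $m>2w+1$ identical modules on a ring and take
\begin{equation}
W^0=W=\lambda T+(1-\lambda)\Pi,
\label{ring}
\end{equation}
where $(Tv)_\mu$ is the average of $v_{\mu+i}$ over $|i|\le w$. The second eigenvalue is at most $\lambda$ in modulus. Since all modules have the same degree distribution, finite neighborhoods of a random node are distributed as in the uncorrelated network. Every local measurement, including $\chi(p,h)$, gives the same result in both networks.

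We construct a front by adapting the argument for spatially coupled recursions \cite{Kudekar,Yedla}. Define
\begin{equation}
U(v)=\int_0^v[g(\lambda v')-v']\,dv',\qquad0\le v\le1/\lambda.
\end{equation}
The condition $\lambda R>1$ means that $U(t/\lambda)>0$ for some $t$. Since $U'<0$ at $v>1$, the function $U$ has a positive maximum at an interior point $v_*$, where $v_*=g(\lambda v_*)$. Fix an integer $w\ge1/U(v_*)$.

On the infinite chain, hold $v_\mu=v_*$ for $\mu\le0$. For $\mu>0$ iterate $v_\mu\mapsto g(\lambda(Tv)_\mu)$, starting from zero. The iterates increase, are bounded by $v_*$, and are nonincreasing in $\mu$. Their limit $v$ tends at $\mu\to\infty$ to a value $v_\infty=g(\lambda v_\infty)$. With $z=Tv$, we have $v_\mu\ge g(\lambda z_\mu)$ and $0\le z_\mu-z_{\mu+1}\le1/(2w+1)$ for all $\mu$. Moreover,
\begin{equation}
\sum_\mu(v_\mu+v_{\mu+1})(z_\mu-z_{\mu+1})=v_*^2-v_\infty^2.
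\label{telescope}
\end{equation}
Indeed, the terms $v_\mu z_\mu-v_{\mu+1}z_{\mu+1}$ telescope to the right-hand side. The remaining terms are the average over $|i|\le w$ of
\[
\sum_\mu(v_{\mu+1}v_{\mu-i}-v_\mu v_{\mu+1+i})=i\,(v_*^2-v_\infty^2),
\]
and this average vanishes.

Half of the left-hand side of Eq.~(\ref{telescope}) is at least the trapezoidal sum for $\int_{v_\infty}^{v_*}g(\lambda z)\,dz$ with nodes $z_\mu$. The integrand is monotone and lies in $[0,1]$, so the error of this sum is at most $1/(4w+2)$. Consequently $U(v_*)-U(v_\infty)\le1/(4w+2)$, and
\begin{equation}
v_\infty\ge U(v_\infty)\ge U(v_*)/2\equiv u_0.
\end{equation}

Return to the ring, and set $s_\mu=v_*$ for $-w<\mu\le0$ and $s_\mu=0$ elsewhere. The final state, continued periodically, satisfies $u\ge s$ and $u_\mu\ge g(\lambda(Tu)_\mu)$. By induction it dominates every iterate on the chain at $\mu>-w$. Hence $u_\mu\ge v_\infty\ge u_0$ in all modules. The size of the damage is at most $w/m$, and $m$ is arbitrary. This proves (iii).

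\subsection{Validity of the tree equations}
\label{sec:valid}

Since our subject is a failure of local reasoning, we check that Eqs.~(\ref{state}) and (\ref{Fk}) describe the true core at $N\to\infty$. The argument is a multitype version of that of Janson and Luczak \cite{JL}, and it allows $p$ to depend on the module. A fixed number of pruning rounds involves only tree-like neighborhoods. Letting this number grow shows that $x_\mu x_\nu$ bounds the fraction of surviving edges from above.

For the lower bound, let $\tilde x$ be the largest solution with $p$ replaced by $(1-\eta)p$. Delete the modules with $\tilde x_\mu=0$, which can only reduce the core. In the others, $\tilde x_\mu<F_\mu((W^0\tilde x)_\mu)$. Give each stub an independent uniform mark in $[0,1]$, and reveal the pairing during the pruning. A node is removed if it is not retained or has fewer than $k$ unpaired stubs. While a removed node has an unpaired stub, of class $(\nu,\mu)$ say, pair it with the available stub of class $(\mu,\nu)$ that has the highest mark. Call the last such mark $l_{\mu\nu}$, with $l_{\mu\nu}=1$ initially.

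Given the history, the marks of the $n_{\mu\nu}=n_{\nu\mu}$ unpaired stubs of class $(\mu,\nu)$ are independent and uniform on $[0,l_{\mu\nu}]$, so the pairing is uniform. While $n_{\mu\nu}$ is of order $N$, a step lowers $\ln l_{\mu\nu}$ by an exponential variable with mean $1/n_{\mu\nu}+O(N^{-2})$. It lowers $n_{\mu\nu}$ by one, or by two if $\mu=\nu$. The accumulated variance is $O(1/N)$, and Doob's inequality gives, uniformly in time and with probability tending to one,
\begin{equation}
n_{\mu\nu}=n^0_{\mu\nu}\,l_{\mu\nu}l_{\nu\mu}+o(N),
\label{count}
\end{equation}
where $n^0_{\mu\nu}$ is the initial number.

Suppose that some $l_{\mu\nu}$ falls below $\tilde x_\nu$, and consider the state just before this first happens. Take a stub of class $(\nu,\mu)$ with mark below $l_{\nu\mu}$. If its node is retained and has $k-1$ other stubs, each with mark below the component of $\tilde x$ given by its label, then none of these $k$ stubs has been paired. The uniform law of large numbers therefore gives
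\[
n_{\nu\mu}\ge n^0_{\mu\nu}\,l_{\nu\mu}F_\nu((W^0\tilde x)_\nu)-o(N).
\]
This contradicts Eq.~(\ref{count}), because $l_{\mu\nu}=\tilde x_\nu+o(1)$ and $l_{\nu\mu}\ge\tilde x_\mu>0$. Thus the pruning stops with at least a fraction $\tilde x_\mu\tilde x_\nu-o(1)$ of the stubs of each class left in the core. Letting $\eta\to0$, we see that the tree equations are exact except possibly at the very points where $x$ jumps.

\section{Susceptibility of networks with identical modules}

In this section all modules have the same $F$, so that $W=W^0$. We allow defects: a fraction $s_\mu$ of the nodes of module $\mu$ is missing from the start. We consider sequences of such networks with $\bar s\to0$ and with second eigenvalue at most $\lambda<1$. The limit $h\to0$ is taken last. The symbols $p_c$, $b$, and $R(p)$ refer to the uncorrelated network.

\subsection{The earliest collapse point}

Consider the $k$-core with Poisson degrees, or with all degrees equal to $q>k$. Then $F(y)=p\Pr[X\ge k-1]$, where $X$ is a Poisson or binomial variable with mean proportional to $y$. The function
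\begin{equation}
\frac{yF'(y)}{F(y)}=(k-1)\frac{\Pr[X=k-1]}{\Pr[X\ge k-1]}
\end{equation}
decreases strictly with $y$. This has two consequences. First, by Eq.~(\ref{Wg}), $g(t)$, $b$, and $R(p)$ decrease strictly with $p\ge p_c$. Second, $F(y)/y$ is unimodal, so that $g(t)>t$ at one point implies the same at all larger $t<1$.

In Sec.~\ref{sec:ring} we had $g(v_\infty)>g(\lambda v_\infty)=v_\infty$. The smallest component of $u$ obeys $u_{\min}\ge v_\infty$ and $u_{\min}\ge g(u_{\min})$. Therefore $u_{\min}=1$, and the whole core disappears.

Define
\begin{equation}
\lambda_*=1/R(p_c).
\label{lambdastar}
\end{equation}
For $\lambda\le\lambda_*$ put $p_\lambda=p_c$. For $\lambda>\lambda_*$ define $p_\lambda>p_c$ by
\begin{equation}
\lambda R(p_\lambda)=1,
\label{plambda}
\end{equation}
with $p_\lambda=1$ if there is no root.

At $p>p_\lambda$ we have $\lambda R<1$ and $\bar\psi=1/(1-b)<\infty$. By Eq.~(\ref{attack}), the defects destroy a vanishing fraction of the core edges. Each lost edge changes a bounded number of corona clusters. A cluster of size $n$ enters the susceptibility with weight $n^2(1-h)^{n-1}$, which is bounded at fixed $h>0$. Hence every sequence has the same limiting core size and the same $\chi_k(p,h)$ as the uncorrelated network.

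On the other hand, apply statement (iii) at a sequence of points increasing to $p_\lambda$. By monotonicity in $p$, the resulting networks have no core in the limit at any $p<p_\lambda$. Thus $p_\lambda$ is exactly the earliest possible collapse point. \emph{The divergence $\chi_k\sim(p-p_c)^{-1/2}$ precedes the collapse in all sequences if and only if $\lambda\le\lambda_*$.}

For $\lambda>\lambda_*$ the observers can still give a warning if they also report their degree $j$ in the core. Integration of Eq.~(\ref{gk}) gives
\begin{equation}
R=\sup_{0<t\le1}\frac{2\bigl\langle[k-1-\mathrm{Bin}(j,1-t)]_+\bigr\rangle}{t^2\langle j\rangle},
\end{equation}
where $[a]_+=\max(a,0)$, and the average is over the core nodes and the binomial variable. The signal $1/(1-\lambda R)$ diverges at the root of Eq.~(\ref{plambda}). No rule based on local data and $\lambda$ can safely raise the alarm later.

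\subsection{Exactly solvable model}

For the $3$-core of a $4$-regular network, $F(y)=p(3y^2-2y^3)$. We use $b=6(1-x)/(3-2x)\in[0,1]$ as a parameter. Equations (\ref{state}), (\ref{Wg}), and (\ref{Sk}) give
\begin{eqnarray}
p&=&\frac{2(3-b)^2}{9(2-b)},\\
g(t)&=&bt+(3-2b)t^2-(2-b)t^3,\\
\chi_k(p,0)&=&\frac{2b(2+b)}{(6+b)(1-b)}.
\end{eqnarray}
The supremum in Eq.~(\ref{R}) is reached at $t=2(3-2b)/[3(2-b)]$, and
\begin{equation}
R=\frac{18-6b-b^2}{9(2-b)}.
\end{equation}
At $b=1$ we obtain $p_c=8/9$ and
\begin{equation}
\lambda_*=9/11.
\end{equation}
If a fraction $2/11$ of the stubs are attached without regard to the modules, then $\lambda\le9/11$. The warning is then guaranteed for any mixing pattern of the remaining stubs. Equation (\ref{ring}) shows that no smaller fraction suffices.

For example, at $\lambda=9/10$ Eq.~(\ref{plambda}) gives $b=2-\sqrt2$ and $p_\lambda=(4+3\sqrt2)/9\approx0.916$. A core containing a fraction $px^3(4-3x)\approx0.85$ of all nodes can then vanish while $\chi_k\approx1.1$.

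\section{The criterion within the Landau theory}

For identical modules, introduce the free energy by $\Phi'(y)=y-F(y)$. Then $g(t)=t+\Phi'(x(1-t))/x$, and Eq.~(\ref{R}) takes the form
\begin{equation}
R=1+\sup_{0\le y<x}\frac{2[\Phi(x)-\Phi(y)]}{(x-y)^2}.
\label{landau}
\end{equation}
Thus $\lambda R\le1$ means that $y=x$ is the absolute minimum on $[0,x]$ of
\begin{equation}
\Phi(y)+\frac{1-\lambda}{2\lambda}(x-y)^2.
\end{equation}
At $\lambda\to1$ this is the Maxwell condition. Mixing adds a parabola that protects the metastable state.

For a continuous transition, including a tricritical one, $\Phi'\le0$ on $[0,x]$ near the critical point. Then $R\le1$, and any $\lambda<1$ satisfies the criterion. At a mixed-order critical point, $\Phi'(y)>0$ just below $x$. Then $R>1$ and $\lambda_*<1$, so the transition can be preempted even in networks with a nonzero spectral gap. For a quartic free energy, $\Phi'(y)=a\,y(y-x)^2$ at this point, where $x$ is the jump. Equation (\ref{landau}) gives
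\begin{equation}
\lambda_*=\frac{1}{1+2ax^2/9}.
\label{quartic}
\end{equation}
For a general smooth $F$ this holds to leading order near the tricritical point.

As an example, take the $3$-regular model of Ref.~\cite{GD}, in which a node has a dependency link with probability $r<1$, and let the partner lie in the same module. Eliminating the size of the giant component from the equations of that model gives
\begin{equation}
F(y)=\frac{p(1-r)\,y(2-y)}{1-pr[1-(1-y)^3]}.
\end{equation}
The change $p\to(1-s)p$ multiplies $F$ by a factor between $1-s/(1-r)$ and $1-s$. Our bounds on $\bar\psi$ and statement (iii) therefore apply, with $\varepsilon$ rescaled by at most $1/(1-r)$. Here
\begin{equation}
\frac{\Phi'(y)}{y}=\frac{1-2p(1-r)+p(1-4r)y+pr\,y^2(3-y)}{1-pr[1-(1-y)^3]}.
\end{equation}
For $r\le1/4$ the numerator increases with $y$, so $R\le1$ throughout the ordered phase. Just above the tricritical point $(r,p)=(1/4,2/3)$ we have $a\simeq1/2$ and $x\simeq\frac83(r-\frac14)$. Equation (\ref{quartic}) then gives the second line of Table~\ref{tab}, which collects our results for $\lambda_*$.

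\begin{table}
\caption{\label{tab}Critical second eigenvalue for networks with identical modules. At $\lambda<\lambda_*$ the criterion holds near the critical point of the uncorrelated network. At $\lambda>\lambda_*$ a collapse can occur earlier, at a finite susceptibility.}
\begin{ruledtabular}
\begin{tabular}{lc}
transition & $\lambda_*$\\
\hline
continuous or tricritical & $1$\\
dependency links, $r\to1/4+0$ & $\simeq1-\frac{64}{81}(r-\frac14)^2$\\
$3$-core, $q=4$ & $9/11$\\
any mixed-order $k$-core & $\frac1{k-1}\le\lambda_*<1$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

We have found when the susceptibility measured by observers is a reliable warning of collapse in correlated and modular random networks. At $\lambda R<1$ neither the cascade nor the response can hide in a small part of the network, and the susceptibility must grow as a power law. The bound does not depend on the number or sizes of the modules, and for the $k$-core it holds at any density of observers. At $\lambda R>1$ a vanishing fraction of defects can destroy a network that is locally indistinguishable from a safe one. The uncorrelated theory of Ref.~\cite{GD} is the case $\lambda=0$. Beyond $\lambda_*$, the observers need the degrees in the core and one global number, $\lambda$, to locate the earliest possible collapse.

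Our results on collapse concern locally tree-like networks with macroscopic modules. For $k$-cores we proved the underlying equations, while for dependency links we adopted the self-consistency equations of Ref.~\cite{GD}. The boundary $\lambda R=1$ is sharp, and so is the exponent $1/2$ in statement (ii), which uncorrelated networks attain. We do not claim that the exponent $\kappa$ in statement (i) is optimal. Its best value, and the extension to networks with many short loops, remain open.

\end{document}
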